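\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Ghost-free gauge procedure with gauge fields of any rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Singleton, Kato and Yoshida showed that a phase symmetry can be made local with
tensor gauge fields whose transformations contain several derivatives of a
scalar. We determine which gauge transformations are compatible with positive
energy. We allow any finite set of tensor fields in $d\ge4$ dimensions and any
Poincar\'e invariant kinetic term, with any number of derivatives. If the gauge
symmetry is irreducible and there is no massless ghost, we prove that the gauge
transformation is that of a collection of Maxwell and Fronsdal fields, up to
local redefinitions, Stueckelberg fields and invariant fields. In particular,
every kinetic term whose gauge symmetry is
$\delta A_{\mu_1\ldots\mu_n}=\partial_{\mu_1}\cdots\partial_{\mu_n}f$, $n\ge2$,
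has energy unbounded below. This was known for $n=2$ with two derivatives in
$d=4$. In four dimensions a covariant derivative can be completed to an
irreducible, ghost-free theory of charged matter if and only if it contains an
undifferentiated gauge field. For a tensor of any index symmetry, with its traces
retained, such a covariant derivative exists if and only if the rank is odd.
\end{abstract}

\maketitle

\section{Standard gauge procedure and its higher rank form}

The Lagrange density $(\partial_\mu\varphi)^*(\partial^\mu\varphi)$ of a complex
scalar field is unchanged by $\varphi\to e^{ig\Lambda}\varphi$ for constant
$\Lambda$. The invariance extends to a spacetime dependent $\Lambda$ if
$\partial_\mu$ is replaced by
\begin{equation}
\label{cov}
D_\mu=\partial_\mu-igB_\mu ,\qquad \delta B_\mu=\partial_\mu\Lambda .
\end{equation}
In the standard procedure $B_\mu$ is a fundamental rank 1 field. One then adds the
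Maxwell term, which is gauge invariant and has positive energy.

Singleton, Kato and Yoshida \cite{sky} observed that $B_\mu$ may instead be built
from a field of rank $n$,
\begin{equation}
\label{sigma}
B_\mu=\sigma_{\mu\nu_1\ldots\nu_n}(\partial)\,A^{\nu_1\ldots\nu_n},
\end{equation}
with $\sigma$ a Lorentz covariant differential operator. Two of their four
dimensional examples, with symmetric fields and scalar parameters $f,f'$, are
\begin{align}
\label{ex2}
B_\mu&=\partial^\nu A_{\mu\nu}, &
\delta A_{\mu\nu}&=\partial_\mu\partial_\nu f+\eta_{\mu\nu}f' ,\\
\label{ex3}
B_\mu&=A_{\mu\nu}{}^{\nu}, &
\delta A_{\mu\nu\rho}&=\partial_\mu\partial_\nu\partial_\rho f
+\tfrac12\eta_{(\mu\nu}\partial_{\rho)}f' .
\end{align}
Symmetrization has unit weight, and $\Lambda=\Box f+f'$ in both cases. Ref.
\cite{sky} also gives field strengths and families of kinetic terms. It does not
examine the sign of the energy, and it leaves open the antisymmetric rank 2 case
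and all cases of mixed symmetry.

Here we ask which procedures of this kind admit a kinetic term with positive
energy. Testing Lagrangians one at a time cannot settle this, since one can always
add fields or derivatives. We therefore treat all kinetic terms together.

\section{Gauge procedure with a general kinetic term}
\label{sec:gen}

We work in $d\ge4$ dimensions with signature $(+,-,\ldots,-)$. From now on $A$ is
any finite collection of real tensor fields, with any index symmetries and trace
conditions. It takes values in a representation $V$ of the connected Lorentz
group. The kinetic term is
\begin{equation}
\label{lag}
{\cal L}=\tfrac12\,A\cdot K(\partial)A ,
\end{equation}
where $K$ is a covariant, formally self-adjoint differential operator from $V$ to
the dual space $V^*$, with constant coefficients and any finite order. Mass terms,
mixing terms and parity violating terms are allowed.

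In momentum space, $\partial_\mu\to-ip_\mu$, operators become polynomial matrices,
and we let $p$ be complex. We write $M^\dagger(p)=\overline{M(\bar p)}^{\,T}$.
For a real operator this equals $M(-p)^T$, and $K^\dagger=K$. Covariance is a
polynomial identity, so it extends to the complex group $G=SO(d,\mathbb C)$. The
orbits of $G$ in
\begin{equation}
X=\mathbb C^d\setminus\{0\}
\end{equation}
are the quadrics $p^2=c$. The orbit with $c=0$, the light cone without its tip, is
called $Q$.

The gauge transformation is
\begin{equation}
\label{gt}
\delta A=R(\partial)f,\qquad KR=0 .
\end{equation}
Here $R$ is covariant, and $f$ is a finite collection of real tensors with values
in a representation $W$ and no differential constraint. We always take \eqref{gt}
to be the whole gauge symmetry of \eqref{lag}: every polynomial $v(p)$ with $Kv=0$
equals $Rw$ for a polynomial $w(p)$. The symmetry is {\it irreducible} if $R$ can
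be chosen so that $w$ is unique, {\it i.e.} so that there is no gauge-for-gauge
freedom \cite{bbh}. In that case we make such a choice.

An operator $R$ gives the whole gauge symmetry and is irreducible exactly when
\begin{equation}
\label{test}
\mathrm{im}\,R(p)=\ker K(p)\ \text{for generic }p,\qquad
R(p)\ \text{is injective for every }p\in X .
\end{equation}
To see this, assume \eqref{test}. Then $Kv=0$ gives $v=Rw$ with a unique rational
$w$. By Cramer's rule $w$ is regular on $X$, so it is a polynomial. Conversely,
let $R$ be the whole symmetry and irreducible. The first condition follows by
clearing denominators. If the second fails at one point, it fails on a whole orbit
$p^2=c$. Since $p^2-c$ is prime, there is then a polynomial $w$, not divisible by
$p^2-c$, with $Rw=(p^2-c)v$ and $v$ polynomial. This gives $Kv=0$, so $v=Rw'$ and
$w=(p^2-c)w'$, a contradiction.

A polynomial source $J(p)\in V^*$ is conserved if $R^\dagger J=0$. For generic $p$
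the equation $KA=J$ can then be solved, and the saturated propagator
\begin{equation}
\Pi_J(p)=J^\dagger K^{-1}J
\end{equation}
is a rational function which does not depend on the solution chosen. We call
\eqref{lag} {\it ghost-free} if, for every conserved $J$, $\Pi_J$ has at most a
simple pole along $p^2=0$ and $p^2\Pi_J\ge0$ at real null momenta. This is the
massless half of the usual criterion \cite{pvn,bms}. Nothing is assumed about
poles at $p^2\ne0$.

If \eqref{lag} is not ghost-free, its energy is unbounded below. We show this by
computing the work done by a source. Let $J$ violate the criterion. It does so on
an open set of real null momenta. For a generic $k=(\omega_0,\vec k)$ in that set
we can multiply $J$ by a polynomial which is nonzero at $k$, so that
$Kv=(p^2)^mJ$ with $v$ polynomial. Let $\tau(\omega)$ be the Fourier transform of
a smooth function of $t$ with compact support, and put
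\begin{equation}
A=e^{i\vec k\cdot\vec x}\int\frac{d\omega}{2\pi}\,e^{-i\omega t}\,
\frac{v(\omega,\vec k)\,\tau(\omega)}{(\omega^2-\vec k^{\,2})^m},
\end{equation}
with the contour above the poles. This field vanishes at early times and solves
$KA=0$ at late times. The canonical energy, summed over the real and imaginary
parts of $A$, obeys $dE/dt=-\mathrm{Re}\int d^{d-1}x\,\dot A^*\cdot KA$. On
integrating over $t$, the real part gives the difference of the contours above and
below the poles. The final energy per unit volume is
\begin{equation}
\label{energy}
\frac12\sum_{\pm}\ \mathop{\rm Res}_{\omega=\pm\omega_0}\
\omega\,\Pi_J(\omega,\vec k)\,\tau(\omega)\,\overline{\tau(\bar\omega)} .
\end{equation}
Any finite number of Taylor coefficients of $\tau$ at $\pm\omega_0$ can be
prescribed, and we let $\tau$ vanish to high order at $-\omega_0$. A simple pole
with negative residue makes \eqref{energy} negative. For a pole of order $l\ge2$
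take $\tau=1+b(\omega-\omega_0)^{l-1}+O((\omega-\omega_0)^l)$ with real $b$. Then
\eqref{energy} is linear in $b$ with nonzero slope, and can again be made
negative. Since \eqref{energy} is continuous in $\vec k$, a narrow wave packet has
finite negative energy. So does its real or its imaginary part, and rescaling that
solution sends $E\to-\infty$.

\section{Classification of gauge procedures}
\label{sec:class}

By a gauge procedure we mean a kinetic term \eqref{lag} together with a connection
$B_\mu=(\sigma A)_\mu$ which obeys \eqref{cov} under all the transformations
\eqref{gt}. The phase is a local scalar expression, $\Lambda=L(\partial)f$. There
are three cases.
\begin{itemize}
\item {\bf Neutral Case:} $\Lambda=\delta\Phi$ for some local scalar $\Phi$ linear
in $A$. The field $e^{-ig\Phi}\varphi$ is then gauge invariant, and couples only
to the invariant vector $B_\mu-\partial_\mu\Phi$. The trivial and semi-trivial
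cases of \cite{sky} belong here.
\item {\bf Charged Irreducible Case:} There is no such $\Phi$, and the gauge
symmetry is irreducible. Scalar electrodynamics is the model.
\item {\bf Charged Reducible Case:} There is no such $\Phi$, and the gauge
symmetry is reducible. Examples are given in section \ref{sec:red}.
\end{itemize}

Our reference theories are those of Fronsdal \cite{fron}. For spin $s\ge1$ they
have a symmetric, doubly traceless field and a symmetric, traceless parameter,
\begin{equation}
\label{fr}
\delta\phi_{\mu_1\ldots\mu_s}=\partial_{(\mu_1}\xi_{\mu_2\ldots\mu_s)} .
\end{equation}
The cases $s=1,2$ are Maxwell theory and linearized gravity. We use the following
published properties, valid for $d\ge4$ \cite{fron,fms}. At $p^2\ne0$ the only
null vectors of the kinetic operator are those of \eqref{fr}. The saturated
propagator has a simple pole, whose residue is the positive norm of the transverse
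traceless part of the source. If symmetric tensors are written as polynomials in
an auxiliary vector $u$, then \eqref{fr} is multiplication by $p\cdot u$, which is
injective. By \eqref{test} these theories are irreducible, and they are ghost-free.

We call two gauge transformations {\it equivalent} if they are related by the
following operations and their inverses. One may adjoin a gauge invariant field.
One may adjoin a Stueckelberg field with its own new parameter,
$\delta\theta=\zeta$. One may make a local, covariant, linear redefinition of the
fields or of the parameters which has a local inverse. Our main result, derived in
section \ref{sec:proof}, is the following.

\begin{quote}
{\it Let $d\ge4$, and let \eqref{lag} be ghost-free with an irreducible gauge
symmetry. Then its massless particles consist of $n_s$ copies of the symmetric,
traceless spin $s$ representation for each $s\ge0$ (for $d=4$ and $s\ge1$, pairs
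of helicities $\pm s$). Its gauge transformation is equivalent to the direct sum,
over $s\ge1$, of $n_s$ copies of \eqref{fr}.}
\end{quote}

Several lines of earlier work bear on this statement. Weinberg \cite{wein} showed
that Lorentz invariance forces massless particles with spin to couple to conserved
sources. That argument does not fix the off-shell transformation of a general set
of fields. Ghost-free Lagrangians have been classified for fixed field content
with at most two derivatives: at rank 2 by van Nieuwenhuizen \cite{pvn} and in
\cite{vdb,abgv}, and for a symmetric rank 3 field by Barker, Marzo and Santoni
\cite{bms}.

The transformation $\delta A_{\mu\nu}=\partial_\mu\partial_\nu f$ of \cite{sky}
has returned as the covariant version \cite{blasi,bert} of fracton gauge theory
\cite{pretko}. The closest result to ours is that of Afxonidis, Caddeo, Hoyos and
Musso \cite{achm}. They showed that the two derivative Lagrangians for this field
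in $d=4$ have an unbounded Hamiltonian, and that a particular Lagrange multiplier
or auxiliary vector does not remove the instability. Maggiore has confirmed the
instability \cite{mag4} and has formulated the theory in $d=6$ \cite{mag6}. He
obtains positive energy on a branch of configurations which selects a preferred
frame. To our knowledge no earlier result covers arbitrary fields and an arbitrary
number of derivatives.

The tools we use are not new. The description of gauge generators as relations
among polynomial vectors appears in \cite{fls}. The relation between Killing
parameters and conserved charges is reviewed in \cite{bbh}, and the Killing
tensors of \eqref{fr} are studied in \cite{bb}. The study of modules through
vector bundles on a punctured space goes back to Horrocks \cite{hor}. What we add
is that positivity of the residue determines the relevant bundle on the light
cone, and that this in turn determines the gauge transformation.

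\section{Gauge procedure without ghosts}
\label{sec:proof}

In this section \eqref{lag} is ghost-free and irreducible. Let $S=\mathbb C[p]$.
An element $J$ of $S\otimes V^*$ stands for the local expression $J(-p)\cdot A(p)$,
and $R^\dagger J$ stands in the same way for its gauge variation. Thus
\begin{equation}
\label{U}
U=(S\otimes W^*)\,/\,R^\dagger(S\otimes V^*)
\end{equation}
consists of the local linear expressions in the parameters, modulo variations of
local expressions in the fields. Derivatives and Lorentz transformations act on
$U$, and isomorphisms will respect both actions unless we say otherwise. By
\eqref{test}, $R^\dagger(p)$ is surjective for $p\ne0$. The Nullstellensatz then
shows that all monomials of high degree annihilate $U$, so $U$ is finite
dimensional. Its dual $U^*$ is the space of Killing parameters, the solutions of
$R(\partial)f=0$, all of which are polynomials in $x$. We will compute $U$ from
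the massless spectrum, and then recover $R$ from $U$.

We use the cohomology of algebraic coherent sheaves \cite{hart}, with ${\cal O}$
the sheaf of regular functions. Three standard facts are needed.
\begin{enumerate}
\item On $\mathbb C^m\setminus\{0\}$, $m\ge2$, $H^0({\cal O})$ is the polynomial
ring. The only other nonzero group is $H^{m-1}({\cal O})$. It has as a basis the
monomials whose $m$ exponents are all negative, and the residue pairing identifies
it with the graded dual of the polynomial ring.
\item A coherent sheaf supported on a closed affine subvariety has no higher
cohomology.
\item A $G$-equivariant coherent sheaf on an orbit of $G$ is a vector bundle. It
is determined by the representation of the stabilizer on one fiber.
\end{enumerate}

By \eqref{test}, the conserved sources form a vector bundle ${\cal J}$ on $X$, and
the fields modulo gauge transformations form a vector bundle ${\cal A}$ of the
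same rank. The operator $K$ maps ${\cal A}$ to ${\cal J}$ and is generically
invertible. Calling its cokernel ${\cal T}$, we have the exact sequences
\begin{align}
\label{s1}
&0\to{\cal J}\to{\cal O}\otimes V^*\xrightarrow{\,R^\dagger\,}{\cal O}\otimes W^*\to0,\\
\label{s2}
&0\to{\cal O}\otimes W\xrightarrow{\ R\ }{\cal O}\otimes V\to{\cal A}\to0,\\
\label{s3}
&0\to{\cal A}\xrightarrow{\ K\ }{\cal J}\to{\cal T}\to0 .
\end{align}
The long exact sequences of \eqref{s1} and \eqref{s2}, with fact 1, give
\begin{align}
\label{hJ}
H^1({\cal J})&=U, & H^i({\cal J})&=0\quad(2\le i\le d-2),\\
\label{hA}
H^{d-2}({\cal A})&\cong U^*, & H^i({\cal A})&=0\quad(1\le i\le d-3).
\end{align}
In \eqref{hA}, $H^{d-2}({\cal A})$ is the kernel of $R$ on
$H^{d-1}({\cal O})\otimes W$. The residue pairing identifies this kernel with
$U^*$ as a representation of $G$, which is all that we need.

The support of ${\cal T}$ is a proper closed $G$-invariant subset of $X$, hence a
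finite union of disjoint orbits. The orbits $p^2=c\ne0$ are affine. By fact 2,
$H^i({\cal T})=H^i({\cal T}_0)$ for $i\ge1$, where ${\cal T}_0$ is the part
supported on $Q$. This is why massive poles play no role.

We now use the absence of ghosts. By Cramer's rule, polynomial conserved sources
span each fiber of ${\cal J}$, and their adjoints span each fiber of the dual of
${\cal A}$. By polarization, $J'^\dagger K^{-1}J$ has at most a simple pole along
$Q$ for any two such sources. Hence $p^2K^{-1}:{\cal J}\to{\cal A}$ is regular
near $Q$. It follows that $p^2{\cal T}_0=0$, so ${\cal T}_0$ is an equivariant
sheaf on the orbit $Q$. Its fiber at a real null momentum $k$ is the space of
polarizations
\begin{equation}
{\cal H}=\ker R^\dagger(k)\,/\,\mathrm{im}\,K(k).
\end{equation}

The residue $p^2\Pi_J|_k$ is a nonnegative Hermitian form on $\ker R^\dagger(k)$,
and it vanishes on $\mathrm{im}\,K(k)$. It has no other null vectors. Indeed, if
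$J(k)$ is null for this form, then $p^2K^{-1}J$ vanishes at $k$. On a line through
$k$ transverse to $Q$, $K^{-1}J$ is then regular at $k$, and so
$J(k)\in\mathrm{im}\,K(k)$. Thus ${\cal H}$ is a unitary representation of the
little group $ISO(d-2)$. The null rotations act unipotently on tensors, and
therefore on ${\cal H}$. A matrix which is both unitary and unipotent is the
identity. So ${\cal H}$ is a sum of irreducible representations $Y$ of $SO(d-2)$,
and the same holds for the complexified little group. By fact 3,
\begin{equation}
\label{split}
{\cal T}_0=\bigoplus_Y N_Y\otimes{\cal E}_Y ,
\end{equation}
where ${\cal E}_Y$ is the bundle on $Q$ with fiber $Y$, and $N_Y$ is a
multiplicity space. The next step depends on the dimension.

\subsection{Four dimensional case}

For $d=4$, eqs. \eqref{s3}, \eqref{hJ} and \eqref{hA} give the exact sequence
\begin{equation}
\label{em}
0\to U\to H^1({\cal T}_0)\to U^*\to0 .
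\end{equation}
The middle term may be thought of as counting electric and magnetic charges
together, as in \cite{pr}. We must find which half of it is $U$.

On $Q$ write $p_{\alpha\dot\alpha}=\lambda_\alpha\tilde\lambda_{\dot\alpha}$, with
both spinors in $\mathbb C^2\setminus\{0\}$. The label $Y$ is an integer helicity
$h$. Sections of ${\cal E}_h$ are functions whose degree in $\lambda$ exceeds
their degree in $\tilde\lambda$ by $2h$. Let $(a,b)$ be the irreducible
representation with $a$ undotted and $b$ dotted indices. By fact 1 with $m=2$ and
the K\"unneth formula, $H^1({\cal E}_0)=0$, while for $s\ge1$
\begin{equation}
\label{M}
M_s^\pm\equiv H^1({\cal E}_{\pm s})=\bigoplus_{a+b=2s-2}(a,b).
\end{equation}
In $M_s^+$ the component $(a,b)$ is spanned by polynomials of degree $a$ in
$\lambda$ times $\tilde\lambda_1^{-i}\tilde\lambda_2^{-j}$, with $i,j\ge1$ and
$i+j=b+2$. Multiplication by the $p_{\alpha\dot\alpha}$ therefore maps $(a,b)$ to
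$(a+1,b-1)$, and this map is nonzero for $b\ge1$. In $M_s^-$ the two spinors are
exchanged, and $(a,b)$ is mapped to $(a-1,b+1)$.

Each $(a,b)$ is self-dual. Put $n_h=\dim N_h$. By \eqref{em} and \eqref{M}, a
representation $(a,b)$ with $a+b=2s-2$ occurs in $U$ exactly
\begin{equation}
\label{mult}
\tfrac12(n_s+n_{-s})
\end{equation}
times. In particular the middle component of $U$ is $Z_s\otimes(s-1,s-1)$, where
$Z_s\subset N_s\oplus N_{-s}$ has half the total dimension. We now show that
\begin{equation}
\label{trans}
Z_s\cap N_s=Z_s\cap N_{-s}=0 .
\end{equation}

Choose a polynomial $q(p^2)$ with $q(0)=1$ which cancels the massive poles of
$K^{-1}$. Then
\begin{equation}
\langle J',J\rangle=q(p^2)\,p^2\,J'^\dagger K^{-1}J
\end{equation}
is a sesquilinear pairing on ${\cal J}$ which is regular on all of $X$. On $Q$ it
descends to ${\cal T}_0$, where it is the residue form. Represent two elements of
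$U=H^1({\cal J})$ by \v Cech cocycles $J'_{ij}$, $J_{ij}$ for the cover
$\{p_i\ne0\}$, which is invariant under complex conjugation. Their cup product
$\langle J'_{ij},J_{jl}\rangle$ is a 2-cocycle of regular functions on $X$. It is
a coboundary because $H^2(X,{\cal O})=0$, and so is its restriction to $Q$. Hence
the cup product
\begin{equation}
\label{cup}
H^1({\cal T}_0)\times H^1({\cal T}_0)\to H^2(Q,{\cal O})
\end{equation}
vanishes on $U\times U$.

Suppose that $0\ne z\in Z_s\cap N_s$. On the summand $z\otimes{\cal E}_s$ the
pairing has the form $\langle\psi',\psi\rangle=\kappa\,\psi'^\dagger\psi$, where
$\psi^\dagger$ is obtained by conjugating the coefficients of $\psi$ and
exchanging $\lambda$ with $\tilde\lambda$. The function $\kappa$ on $Q$ is Lorentz
invariant, hence constant. It is nonzero because the form on ${\cal H}$ is
positive definite. Take
\begin{equation}
\psi=\frac{\lambda_1^{\,s-1}}{\tilde\lambda_1^{\,s}\,\tilde\lambda_2},\qquad
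\psi^\dagger=\frac{\tilde\lambda_1^{\,s-1}}{\lambda_1^{\,s}\,\lambda_2},\qquad
\psi^\dagger\psi=\frac1{\lambda_1\lambda_2\tilde\lambda_1\tilde\lambda_2}.
\end{equation}
The class $\psi$ lies in $(s-1,s-1)\subset M_s^+$, so $z\otimes\psi\in U$. By fact
1 and the K\"unneth formula, $\psi^\dagger\psi$ is nonzero in $H^2(Q,{\cal O})$.
This contradicts the vanishing of \eqref{cup} on $U\times U$. The same argument
with the spinors exchanged applies to $N_{-s}$, and \eqref{trans} follows.

By \eqref{trans}, $Z_s$ projects injectively to both $N_s$ and $N_{-s}$. Comparing
with \eqref{mult} gives $n_s=n_{-s}$, and $Z_s$ is the graph of an isomorphism. We
use it to identify $N_{-s}$ with $N_s$. Let $U_s\subset M_s^+\oplus M_s^-$ be the
submodule generated by the diagonal copy of $(s-1,s-1)$. Acting with $j$ momenta,
$1\le j\le s-1$, gives a $G$-invariant subspace with nonzero projections to
$(s-1+j,s-1-j)\subset M_s^+$ and $(s-1-j,s-1+j)\subset M_s^-$. These two
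representations are inequivalent, so the subspace is their sum. Thus $U_s$
contains each $(a,b)$ with $a+b=2s-2$ exactly once. Now $U$ contains
$N_s\otimes U_s$ for each $s$, and by \eqref{mult} it contains nothing more:
\begin{equation}
\label{result}
U\cong\bigoplus_{s\ge1}U_s^{\oplus n_s}.
\end{equation}
Applying \eqref{result} to the spin $s$ Fronsdal theory shows that $U_s$ is the
module \eqref{U} of the transformation \eqref{fr}. As a check,
$\dim U_s=s(4s^2-1)/3$. This gives one constant parameter for $s=1$ and the ten
Killing vectors for $s=2$.

\subsection{Higher dimensional case}

For $d\ge5$, eqs. \eqref{s3}, \eqref{hJ} and \eqref{hA} give
\begin{equation}
\label{high}
U\cong H^1({\cal T}_0),\qquad H^i({\cal T}_0)=0\quad(2\le i\le d-4).
\end{equation}
Let $Y$ have highest weight $(y_1,\ldots,y_r)$, $r=\lfloor(d-2)/2\rfloor$, with $l$
nonzero entries. We show that $l\ge2$ cannot occur in \eqref{split}. Such a $Y$
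requires $d\ge6$, and then $l\le r\le d-4$. By \eqref{high} it is enough to show
that $H^l({\cal E}_Y)\ne0$. A reflection fixing $k$ lets us assume $y_r\ge0$.

The cohomology of ${\cal E}_Y$ is the sum, over integers $y_0$, of the cohomology
of the homogeneous bundles of weight $y=(y_0,y_1,\ldots,y_r)$ on the projective
quadric $Q/\mathbb C^*$. Let $\varrho$ be half the sum of the positive roots of
$G$; its consecutive entries differ by one. Bott's theorem \cite{bott} says that
such a bundle has $H^l\ne0$ if $w(y+\varrho)-\varrho$ is dominant for a Weyl group
element $w$ of length $l$. Take $y_0=-l$, and let $w$ move the first entry past
the next $l$ entries. This element has length $l$, and
\begin{equation}
w(y+\varrho)-\varrho=(y_1-1,\ldots,y_l-1,0,\ldots,0)
\end{equation}
is dominant. Hence $H^l({\cal E}_Y)\ne0$.

Only the symmetric, traceless representations $Y=(s,0,\ldots,0)$ remain. Applying
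\eqref{high} to a free scalar gives $H^1({\cal E}_Y)=0$ for $s=0$. Applying it to
the spin $s$ Fronsdal theory identifies $H^1({\cal E}_Y)$ with the module $U_s$ of
\eqref{fr}. Eqs. \eqref{split} and \eqref{high} then give \eqref{result} for every
$d\ge5$.

\subsection{Form of the gauge transformation}

It remains to pass from $U$ to $R$. The argument is a covariant form of Fitting's
comparison of two presentations of a module \cite{eis}. Write $\delta\phi=R'\xi$
for the direct sum of $n_s$ copies of \eqref{fr}, and $U'$ for its module. By
\eqref{result}, $U\cong U'$. The isomorphism can be taken real. Indeed, the maps
commuting with derivatives and Lorentz transformations are the solutions of real
linear equations, and a determinant which is nonzero on some complex solution is
nonzero on some real one.

Represent the image of $\xi$ by a local expression $\alpha f$, and the image of
$f$ by $\beta\xi$. The expressions $R'\alpha f$ and $f-\beta\alpha f$ vanish in
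$U$, while $R\beta\xi$ and $\xi-\alpha\beta\xi$ vanish in $U'$. So there are local
operators with
\begin{equation}
\label{homot}
R'\alpha=PR,\qquad 1-\beta\alpha=CR,\qquad
R\beta=P'R',\qquad 1-\alpha\beta=C'R' .
\end{equation}
All six operators can be chosen covariant, since expressions of bounded order form
completely reducible Lorentz representations. Now consider the enlarged system
\begin{equation}
\delta A=Rf,\quad \delta\theta=\zeta,\quad
\delta\phi=R'\xi,\quad \delta\chi=\varepsilon,
\qquad \xi=\zeta+\alpha f,\quad \varepsilon=f-\beta\xi .
\end{equation}
The relation between $(f,\zeta)$ and $(\xi,\varepsilon)$ is local, with the local
inverse $f=\varepsilon+\beta\xi$, $\zeta=\xi-\alpha f$. By \eqref{homot} the four
combinations
\begin{equation}
\phi-PA-R'\theta,\qquad \chi-CA+\beta\theta,\qquad
A-P'\phi-R\chi,\qquad \theta-C'\phi+\alpha\chi
\end{equation}
are gauge invariant. Using the first two in place of $\phi,\chi$ gives
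$\delta A=Rf$, together with Stueckelberg fields and invariant fields. Using the
last two in place of $A,\theta$ gives $\delta\phi=R'\xi$, again with Stueckelberg
fields and invariant fields. Both changes of variables are triangular and so have
local inverses. This proves the result stated in section \ref{sec:class}.

\section{Gauge procedure with a rank $n$ field}

We now return to the phase symmetry, and first draw two general consequences for a
ghost-free, irreducible kinetic term. For $s\ge2$ every scalar linear in the
parameter of \eqref{fr} is made from the divergence $\partial\cdot\xi$. This is
proportional to the variation of the trace of $\phi$, so $U_s$ contains no scalar.
The module $U_1$ is a single scalar, annihilated by derivatives. Therefore any
local scalar $\Lambda=L(\partial)f$ can be written as
\begin{equation}
\label{lam}
\Lambda=\sum_{i=1}^{n_1}e_i\,\xi^i+\delta\Phi,\qquad
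\delta a^i_\mu=\partial_\mu\xi^i .
\end{equation}
Here the $e_i$ are constants, the $\xi^i$ are local scalars made from $f$, and
$a^i_\mu$ and $\Phi$ are local expressions in $A$. In particular
$\partial_\mu\Lambda$ is the variation of a local expression. This gives the first
consequence:
\begin{equation}
\label{const}
R(\partial)f=0\quad\Longrightarrow\quad\partial_\mu\Lambda=0
\qquad\text{for every local scalar }\Lambda=L(\partial)f .
\end{equation}

If $\Lambda$ is the phase of a gauge procedure, \eqref{lam} gives
\begin{equation}
\label{B}
B_\mu=\sum_i e_i\,a^i_\mu+\partial_\mu\Phi+(\text{gauge invariant vector}) .
\end{equation}
The matter is charged exactly when some $e_i\ne0$. In that case $\Lambda$ does not
lie in $\sum_\mu\partial_\mu U$, because $U_1^{\oplus n_1}$ is a direct summand
annihilated by derivatives. Some linear functional on $U$ therefore vanishes on
all derivatives but not on $\Lambda$. It is a constant Killing parameter $f_0$,
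with $R(0)f_0=0$ and $L(0)f_0\ne0$. Eq. \eqref{cov} gives
\begin{equation}
\sigma_\mu(p)R(p)f_0=-ip_\mu L(p)f_0 .
\end{equation}
The right side has a nonzero term linear in $p$, and $R(p)f_0$ vanishes at $p=0$.
The second consequence is that a charged, irreducible, ghost-free procedure needs
\begin{equation}
\label{crit}
\sigma(0)\ne0 .
\end{equation}

In $d=4$ this condition on $\sigma$ is also sufficient. If it holds, Schur's lemma
gives a vector component $a_\mu$ of $A$ on which $\sigma(0)$ is nonzero. Give
$a_\mu$ the Maxwell term. Give the other components a nondegenerate invariant
quadratic term without derivatives, which exists for every real tensor
representation in $d=4$. This kinetic term is ghost-free, and its gauge symmetry
$\delta a_\mu=\partial_\mu f$ is irreducible. Covariance gives
$\delta B_\mu=\partial_\mu\ell(\Box)f$ for a polynomial $\ell$ with $\ell(0)\ne0$.
The phase $\ell(\Box)f$ is nonzero on the Killing parameter $f=1$, so the matter
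is charged.

\subsection{Symmetric case}

Suppose that the gauge symmetry is irreducible, and that some scalar parameter $f$
enters it only through second or higher derivatives. Then $f=x^1$, with all other
parameters zero, is a Killing parameter which violates \eqref{const}. So the
kinetic term has a massless ghost, and by section \ref{sec:gen} its energy is
unbounded below. This applies to \eqref{ex2}, to \eqref{ex3}, and to
\begin{equation}
\label{long}
\delta A_{\mu_1\ldots\mu_n}=\partial_{\mu_1}\cdots\partial_{\mu_n}f,\qquad n\ge2 .
\end{equation}
In terms of the auxiliary vector $u$ their symbols are, up to constants,
$(p\cdot u)^2f+u^2f'$, $(p\cdot u)[(p\cdot u)^2f+u^2f']$ and $(p\cdot u)^nf$. All
are injective on $X$, so all pass the second test in \eqref{test}. Hence {\it no
kinetic term whose whole gauge symmetry is one of these has energy bounded below,
in any dimension $d\ge4$.} Higher derivatives, parity violating terms and mixing
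with any number of gauge invariant fields do not change this.

As an example take the Maxwell-like Lagrangian
\begin{equation}
\label{ml}
{\cal L}=\mp\tfrac14\left(\partial_\mu A_{\nu\rho_2\ldots\rho_n}
-\partial_\nu A_{\mu\rho_2\ldots\rho_n}\right)^2 ,
\end{equation}
given for $n=2,3$ in \cite{sky}. For $n=2$ it is proportional to the action of
\cite{bert,mag6}. In the rest frame of $p$ its kinetic operator multiplies a
component with $j$ time indices by $p^2(1-j/n)$, up to sign. The only null vector
is that of \eqref{long}, so \eqref{ml} has a ghost for all $n\ge2$. For $n=2$ one
can check this directly. Inverting these eigenvalues gives
\begin{equation}
\Pi_J\propto\frac{J^{*\mu\nu}J_{\mu\nu}}{p^2}
+\frac{2\,(p_\mu J^{*\mu\nu})(p^\rho J_{\rho\nu})}{(p^2)^2},
\qquad p_\mu p_\nu J^{\mu\nu}=0 .
\end{equation}
The double pole corresponds to the growing modes found in \cite{achm}.

The connections $\partial^\nu A_{\mu\nu}$ and
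$\partial^\nu\partial^\rho A_{\mu\nu\rho}$ of \cite{sky}, whose couplings have
negative mass dimension, violate \eqref{crit}. Even with a different choice of
gauge transformation, they cannot give a charged, irreducible, ghost-free theory.
The connection $A_{\mu\nu}{}^\nu$ can, but not with \eqref{ex3} as the whole gauge
symmetry.

\subsection{Antisymmetric and mixed symmetry cases}

Here we take $d=4$. No scalar linear in an antisymmetric rank 2 field can be
formed with derivatives, so $\partial^\mu B_\mu=0$ for every $\sigma$. Then
\eqref{cov} gives $p^2L(p)=0$, and $\Lambda=0$. This explains why no rank 2
antisymmetric procedure was found in \cite{sky}.

Now let $A$ have rank $n$ and the symmetry of any Young diagram with at most four
rows, with its traces retained. An operator obeying \eqref{crit} exists exactly
when $A$ contains a vector of $G$. The element $-1\in SO(4,\mathbb C)$ acts on $A$
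as $(-1)^n$, so $n$ must be odd. Conversely let $n$ be odd, and count empty rows
so that the diagram has four. Exactly one row has a length whose parity differs
from that of the other three. The row above it, if there is one, is strictly
longer, so we may add a box to it. All rows of the new diagram have the same
parity, and such a representation of $GL(4)$ contains an $SO(4)$ invariant
\cite{gw}. By Pieri's rule it occurs in the product of $A$ with a vector, so $A$
contains a vector. Thus {\it a charged, irreducible, ghost-free procedure exists
if and only if the rank is odd, whatever the index symmetry.} The antisymmetric
connection $\epsilon_{\mu\nu\rho\tau}A^{\nu\rho\tau}$ of \cite{sky} is one
instance.

\subsection{Reducible case}
\label{sec:red}

Irreducibility cannot be dropped from these statements. For a symmetric field of
any rank $n\ge2$ take
\begin{equation}
\label{red}
B_\mu=\partial^{\nu_2}\cdots\partial^{\nu_n}A_{\mu\nu_2\ldots\nu_n},\qquad
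{\cal L}=-\tfrac14(\partial_\mu B_\nu-\partial_\nu B_\mu)^2 .
\end{equation}
The case $n=2$ appears in \cite{sky}. The adjoint $\sigma^\dagger$ is
multiplication by $(p\cdot u)^{n-1}$, up to a constant, and is injective on $X$.
The conserved sources are therefore $J=\sigma^\dagger j$ with $p\cdot j=0$, and
$\Pi_J$ is the Maxwell propagator of $j$. So \eqref{red} is ghost-free.

The matter is also charged. A scalar with $\delta\Phi=\Lambda$ would be invariant
under all $\delta A$ with $\sigma\,\delta A=0$. It would then equal $c^\mu B_\mu$,
with $c^\mu(p)$ regular on $X$ and hence polynomial. This requires
$-ip_\mu c^\mu(p)=1$, which fails at $p=0$. Since $\sigma(0)=0$, the gauge
symmetry of \eqref{red} must be reducible. It contains \eqref{long} as a proper
part.

\section{Summary and Conclusion}

For Poincar\'e invariant quadratic Lagrangians of tensor fields in $d\ge4$, with
no bound on the ranks or on the number of derivatives, we have shown the following.
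\begin{enumerate}
\item If the gauge symmetry is irreducible and there is no massless ghost, the
massless spectrum fixes the gauge transformation. Up to equivalence it is a sum of
the Maxwell and Fronsdal transformations \eqref{fr}.
\item For $d\ge6$, a massless particle whose little group diagram has two or more
rows requires a reducible gauge symmetry in every ghost-free Lagrangian.
\item Any kinetic term whose whole gauge symmetry is \eqref{ex2}, \eqref{ex3} or
\eqref{long} has energy unbounded below. The instability found in \cite{achm} is
the case of \eqref{long} with $n=2$, $d=4$ and two derivatives.
\item In an irreducible, ghost-free gauge procedure the connection has the form
\eqref{B}. In $d=4$ a given covariant derivative belongs to such a procedure with
charged matter exactly when $\sigma(0)\ne0$. For a single tensor with its traces
retained this is possible exactly when the rank is odd.
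\item With a reducible gauge symmetry there is a charged, ghost-free procedure at
every rank $n\ge2$.
\end{enumerate}

Ref. \cite{sky} contrasted its transformations, which have $n$ derivatives of a
scalar, with those of Fronsdal, which have one derivative of a rank $n-1$
parameter. Among irreducible gauge symmetries, positive energy selects the second
kind.

The result concerns the gauge transformation. It does not say that the Lagrangian
itself is Fronsdal's, since massive fields and higher derivative terms may be
present. It fails in $d=3$, where the Chern--Simons term has the Maxwell gauge
symmetry and no massless particle. It does not restrict fracton theories with a
preferred frame \cite{pretko,mag4}. We have not treated fermions or curved
backgrounds, and we have not classified the reducible theories.

\end{document}
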